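\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[centering,vscale=0.75,hscale=0.75]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
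\newcommand{\fM}{\mathfrak M}
\newcommand{\fn}{\mathfrak n}
\newcommand{\mX}{\check X}
\newcommand{\tU}{\widetilde U}
\newcommand{\dlog}{d\log}
\newcommand{\trop}{^{\mathrm{trop}}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ddiv}{div}

\begin{document}
\title[Holomorphic discs and the double mirror conjecture]{Holomorphic discs in singular log Calabi-Yau varieties and the double mirror conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J33; Secondary 14N35 14J32 14G22 14E30}
\keywords{double mirror, theta function, log Calabi-Yau, holomorphic disc, gluing formula, non-archimedean geometry}

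\begin{abstract}
We prove the double mirror conjecture, in its enumerative form, for smooth affine log Calabi-Yau varieties of any dimension obtained from a toric variety by blowing up general hypersurfaces in the boundary.
The ring of functions has a basis indexed by the skeleton of the mirror, and its multiplication is determined by counts of rational curves in the mirror.
The two theta bases satisfy reciprocity.
The mirror is singular in general, and curves through its singular points contribute.
Our main tool is a gluing formula for non-archimedean holomorphic discs which allows canonical singularities on the target.
For a conic bundle we compute the numbers of discs, which are multinomial coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The mirror of an affine log Calabi-Yau variety $U$ can be built from the curves in $U$.
Yu \cite{Yu} defined counts of non-archimedean holomorphic cylinders in surfaces, with the aim of explaining geometrically the broken lines of Gross-Hacking-Keel \cite{GHK}.
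Keel and Yu \cite{KY} developed this idea in all dimensions.
If $U$ is smooth and contains a torus, they show that the counts of rational curves in $U$ determine an algebra with a canonical basis.
Its spectrum is the mirror family, whose generic fiber we denote by $V$.

This construction gives canonical functions on $V$, but not on $U$.
The \emph{double mirror conjecture} predicts that the construction is an involution, so that $U$ is a fiber of the mirror family of $V$ (see \cite[Conjecture 0.6]{GHK} and \cite[Conjecture 21.4]{KWY}).
Then $U$ would have its own theta functions, indexed by the skeleton of $V$ and multiplied by counting curves in $V$.
The conjecture has been established mainly for surfaces and for cluster varieties, where the mirror is known to be a variety of the same kind.

Beyond these cases there are two difficulties.
First, $V$ is singular in general, and it is not known to contain a torus, so the theory of \cite{KY} does not apply to it.
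Second, the curve counts do not see the complex moduli of $U$.
These moduli have to be found again among the curve classes of $V$, including the classes hidden in its singular points.
In this paper we overcome both difficulties for general blowups of toric varieties.

\bigskip
We now state the result precisely.

Let $M$ be a lattice with dual $N$, and let $T=\Spec\C[M]$.
Let $v\in N$ be primitive and let $f\in\C[v^\perp]$ be irreducible.
We denote by $E(v,f)$ the exceptional divisor obtained by blowing up the hypersurface $\{f=0\}$ inside the toric boundary divisor with ray $v$.
Let $U$ be a smooth affine variety containing $T$, such that the components of $U\setminus T$ are $E_i=E(v_i,f_i)$ for $1\le i\le r$.
Then $U$ is log Calabi-Yau (cf.\ \cite{GHK2}).

We call a lattice polytope \emph{empty} if its vertices are its only lattice points.
We call a Laurent polynomial \emph{empty} if it is the sum of the monomials in such a polytope.
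Our hypothesis is the following.

\begin{enumerate}
\item[(G)] There are complex numbers $c=(c_j)_{j\in I}$, algebraically independent over $\Q$, and irreducible empty polynomials $\tilde f_i\in\C[v_i^\perp\oplus\Z^I]$, such that $f_i(x)=\tilde f_i(x,c)$.
\end{enumerate}

Condition (G) holds whenever the nonzero coefficients of the $f_i$ are algebraically independent, because the Newton polytope of $\tilde f_i$ is then a unimodular simplex.
So the vectors $v_i$ and the Newton polytopes of the $f_i$ are not restricted by (G).
An example is $U=\{x_iy_i=f_i,\ 1\le i\le d\}\subset\mathbb A^{2d}$, where $d\ge3$ and $f_i$ is a very general polynomial of any positive degree in the $x_j$ with $j\neq i$.
Condition (G) also holds for binomials $1+x^m$ with $m$ primitive, as in cluster varieties, and for irreducible multilinear polynomials with coefficients $0$ and $1$.

Let $W$ be a log Calabi-Yau variety with canonical singularities, and let $q_1,\dots,q_k\in\Sk(W,\Z)$ be integer points of its skeleton.
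We count the rational curves in $W$ with $k$ fixed punctures which pass through the generic point and have tangency $q_i$ at the $i$-th puncture.
A \emph{weight} $\kappa$ attaches a number $\kappa(G)$ to each crepant divisor $G$ over $W$, and a curve $C$ is counted with the factor $\prod_G\kappa(G)^{G\cdot C}$.
Thus $\kappa$ is a value of the curve class parameters, which are the coordinates on the base of the mirror family.
Let $\eta_\kappa(q_1,\dots,q_k)$ be the resulting count.
As in \cite{KY}, the \emph{mirror algebra} is the algebra with a basis indexed by $\Sk(W,\Z)$ whose trace form is $\eta_\kappa$ (see Definition \ref{def:mirror_algebra}).

The mirror algebra of $U$, with indeterminate weights $\kappa(E_i)=s_i$, has a basis $(\vartheta_n)_{n\in N}$ over $\C[s^{\pm1}]$.
Its spectrum $\cV\to\Gm^r$ is the family of \cite{KY} over the structure torus, up to the action of the boundary torus.
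Let $V$ be the generic fiber.
We write $\Sk(V,\Z)$ for the set of $q\in\Sk(\cV,\Z)$ with $q(s_i)=0$ for all $i$.
The curves with such tangencies lie in $V$.

\begin{thm}[Double mirror]\label{thm:main}
Assume \textup{(G)}.
Then $\cV$ is an affine log Calabi-Yau variety with Gorenstein canonical singularities.
There exist a weight $\kappa$ and a basis $(\theta_q)_{q\in\Sk(V,\Z)}$ of $\cO(U)$ with the following properties.
\begin{enumerate}[(i)]
\item The ring $\cO(U)$ with this basis is the mirror algebra of $V$ for the weight $\kappa$.
In particular, the constant term of the Laurent polynomial $\theta_{q_1}\cdots\theta_{q_k}$ equals $\eta_\kappa(q_1,\dots,q_k)$.
\item The values of $\kappa$ and the coefficients of the $\theta_q$ lie in $\N[c^{\pm1}]$.
\item We have $q(\vartheta_n)=n(\theta_q)$ for all $n\in N$ and $q\in\Sk(V,\Z)$.
\end{enumerate}
\end{thm}

Statement (iii) is the symmetry of the theta pairing predicted in \cite[Conjecture 21.6]{KWY}.

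Let us be clear about the scope of the theorem.
The second mirror is defined here by naive counts in $V$ itself.
For singular $V$, \cite{KWY} proposes a formal family defined by virtual counts on a resolution, and we do not compare the two.
We construct the second mirror algebra at the weights given by the theorem, not at all weights.
Without (G) the conjecture remains open (see Remark \ref{rem:without_G}).

The main tool is a gluing formula (Theorem \ref{thm:gluing}), which expresses the counts of closed curves through counts of discs.
We work over a non-archimedean field containing the function field of the target.
A disc can then be moved by changing the coefficient field in its ring of power series.
These changes supply all the deformations needed for gluing, so no smoothness of the target is required.
We apply the formula twice, to a variety and to its mirror.
A theta function is then identified by its Newton polytope and by its coefficients at the vertices, which we compute using the minimal model program.

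\bigskip
The paper is organized as follows.

In Section \ref{sec:curves}, we define the counts of rational curves.
In Section \ref{sec:discs}, we count discs and prove the gluing formula.
In Section \ref{sec:first_mirror}, we construct the first mirror and study its singularities.
In Section \ref{sec:discs_mirror}, we count discs in the mirror.
In Section \ref{sec:double_mirror}, we prove Theorem \ref{thm:main}.
In Section \ref{sec:example}, we work out the case of a conic bundle.

\bigskip
\paragraph{\bfseries Related works}
For surfaces, the double mirror conjecture is due to Lai-Zhou \cite{LZ} and Keel-White \cite{KW}.
For cluster varieties it is a form of Fock-Goncharov duality, see \cite{GHKK,Ma,KY,AB}, and reciprocity is proved in \cite{CMMM}.
The first mirror of a blowup of a toric variety is computed by Arg\"uz-Gross \cite{AG}.
Other constructions of the first mirror of a smooth variety are given in \cite{KWY,Bu}.

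The closest work is that of Fei \cite{Fei} on Laurent phenomenon algebras with a polynomial corner.
He proves a reciprocity between the first theta basis and minimal Newton polytopes.
When the first mirror is smooth and all curve parameters are set to one, he shows that the second mirror returns the original algebra exactly when it returns the first mutation partners.
He also shows that, for fixed supports, this happens for only finitely many normalized coefficients.
We use the same test on first mutations in Theorem \ref{thm:double_mirror_X}.
The singular mirrors and the weights, which are needed to reach general coefficients, are not covered by his results.

Several other ideas are borrowed.
Lemma \ref{lem:jacobian} is an algebraic variant of the theory of skeletal curves in \cite{KY}.
The convexity and the toric degeneration in Section \ref{sec:first_mirror} also come from \cite{KY}; we reprove them because we need a variety that may not be affine.
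The multi-parameter degeneration in Proposition \ref{prop:vertices} follows a technique of Blum-Xu \cite{BX}, see also Blum-Liu \cite{BL}.
Turning the coefficients into variables is the method of principal coefficients of \cite{GHKK}.

\section{Rational curves}\label{sec:curves}

In this section we show that a rational curve through the generic point of a log Calabi-Yau variety is rigid, and we define the counts.
All valuations are real and trivial on $\C$.

\begin{defin}\label{def:log_CY}
A \emph{log Calabi-Yau variety} is a normal complex variety $W$, not necessarily affine, with a nowhere vanishing top-degree form $\omega$ on its smooth locus.
We require that $\omega$ is regular on a resolution of $W$, and that it has at most simple poles on every smooth birational model.
\end{defin}

So $W$ has Gorenstein canonical singularities.
Let $F=\C(W)$ and $d=\dim W$.
For a transcendence basis $g=(g_1,\dots,g_d)$ of $F$, we write $\dlog g=\dlog g_1\wedge\dots\wedge\dlog g_d$.
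For every valuation $q$ of $F$, there exists $g$ such that
\begin{equation}\label{eq:log_pole}
q(\omega/\dlog g)\ge0.
\end{equation}
Indeed, one can take \'etale coordinates at the center of $q$ on an snc compactification of a resolution.

The \emph{skeleton} $\Sk(W)$ is the set of valuations which are monomial in some $g$ with equality in \eqref{eq:log_pole}.
The subset $\Sk(W,\Z)$ of $\Z$-valued ones consists of $0$ and the positive multiples of the divisorial valuations along which $\omega$ has a pole.
Among these, only $0$ has a center on $W$.
A \emph{crepant divisor} is a divisorial valuation with a center on $W$ along which $\omega$ has order zero.
If $W$ is smooth, these are the prime divisors of $W$.
In general there are finitely many others.

Fix an algebraically closed field $K\supset F$ and distinct points $z_1,\dots,z_k\in\C$, called the \emph{punctures}.

\begin{defin}
A \emph{curve} in $W$ is a morphism $\bbP^1_K\setminus\{z_1,\dots,z_k\}\to W$ which sends $\infty$ to the generic point $\Spec K\to W$.
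We identify it with the embedding $\phi\colon F\to K(z)$, which satisfies $\phi(g)(\infty)=g$.
Its \emph{type} at $p\in\bbP^1(K)$ is the valuation $\ord_p\circ\,\phi$.
\end{defin}

We extend the $\C$-derivations of $K$ to $K(z)$ by letting them kill $z$.

\begin{lem}\label{lem:jacobian}
Let $\phi$ be a curve.
\begin{enumerate}[(i)]
\item It is defined over the algebraic closure of $F$ in $K$.
\item Its type at a puncture lies in $\Sk(W,\Z)$.
\item Its type at any other point is zero or a crepant divisor.
\item Let $\delta_1,\dots,\delta_d$ be derivations of $K$ whose restrictions to $F$ are linearly independent over $K$.
Then there are $\mu_{ij}\in K$ with $\sum_i\mu_{ij}=0$ such that
\[\partial_z\phi=\sum_j\alpha_j\,\delta_j\phi,\qquad \alpha_j=\sum_i\frac{\mu_{ij}}{z-z_i}.\]
\end{enumerate}
\end{lem}
\begin{proof}
For derivations $\partial_1,\dots,\partial_d$ of $K(z)$, the value of $\phi^*\omega$ on them is
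\begin{equation}\label{eq:bracket}
[\partial_1,\dots,\partial_d]=\phi(\omega/\dlog g)\cdot\det\big(\partial_j\phi(g_l)/\phi(g_l)\big)\in K(z),
\end{equation}
for any $g$.
Since $\omega$ is regular on a resolution, this function is regular at a point which is not a puncture, provided that the $\partial_j$ preserve its local ring.
By \eqref{eq:log_pole}, it is regular at a puncture if they also preserve the maximal ideal.
So the bracket of $d$ derivations of $K$ is a constant, which can be computed at $\infty$.
In particular $J=[\delta_1,\dots,\delta_d]$ is a nonzero constant.
By Cramer's rule, every derivation $\partial$ satisfies
\begin{equation}\label{eq:cramer}
\partial\phi=J^{-1}\sum_j[\delta_1,\dots,\delta_{j-1},\partial,\delta_{j+1},\dots,\delta_d]\,\delta_j\phi.
\end{equation}

If $\partial$ is an $F$-linear derivation of $K$, the brackets in \eqref{eq:cramer} vanish at $\infty$.
Hence $\partial\phi=0$, which gives (i).
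If $\partial=\partial_z$, the brackets have at most simple poles at the punctures, no other poles, and a double zero at $\infty$.
This gives (iv).

Let $q$ be the type at a puncture and choose $g$ as in \eqref{eq:log_pole}.
Let $\ell_l\in K$ be the leading coefficient of $\phi(g_l)$ there.
Evaluating $J$ at the puncture shows that $q(\omega/\dlog g)=0$ and $\det(\delta_j\ell_l/\ell_l)\neq0$.
So the $\ell_l$ are algebraically independent and $q$ is monomial in $g$.
This gives (ii).

Let $p\in K$ be another point, and let $\xi$ be the center of its type on a resolution of $W$.
Choose \'etale coordinates $g$ at $\xi$ such that $g_1,\dots,g_e$ generate the maximal ideal.
Since $J\ne0$, the form $\omega$ does not vanish at $\xi$, and the matrix $(\delta_j\phi(g_l))(p)$ is invertible.
For $l\le e$ its entries are $-\delta_j(p)\,\phi(g_l)'(p)$.
Hence $e\le1$, and $\phi(g_1)$ has a simple zero if $e=1$.
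This gives (iii).
\end{proof}

\begin{rem}\label{rem:consequences}
The lemma has the following consequences.
\begin{enumerate}[(i)]
\item There are only finitely many curves of bounded degree.
Indeed, they form a constructible set over $F$ whose points over every $K$ are algebraic.
\item A curve with only one puncture is constant.
\item The type at a point of $\C$ other than the punctures is zero, since we may declare it to be a puncture.
So punctures of type zero can be added or forgotten.
\item If $W$ is smooth, its curves depend only on the set of its prime divisors.
\end{enumerate}
\end{rem}

\begin{defin}\label{def:mirror_algebra}
A \emph{weight} is a function $\kappa$ on the crepant divisors which equals $1$ for all but finitely many of them.
We put $\kappa(0)=1$.
Let $\eta_\kappa(q_1,\dots,q_k)$ be the number of curves with type $q_i$ at $z_i$, where $\phi$ is counted with the factor $\prod_{p\neq z_i}\kappa(\ord_p\circ\,\phi)$.
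We write $\eta$ when $\kappa=1$.

A \emph{mirror algebra} of $W$ for the weight $\kappa$ is a commutative algebra with a basis $(\theta_q)_{q\in\Sk(W,\Z)}$ such that $\theta_0=1$ and the following holds.
The coefficient $\operatorname{tr}$ of $\theta_0$ satisfies $\operatorname{tr}(\theta_{q_1}\cdots\theta_{q_k})=\eta_\kappa(q_1,\dots,q_k)$, and the pairing $\operatorname{tr}(hh')$ is non-degenerate.
\end{defin}

By non-degeneracy, the counts with $k\le3$ determine the multiplication.
So a mirror algebra is unique if it exists.

\section{Holomorphic discs and the gluing formula}\label{sec:discs}

The goal of this section is to count discs whose boundary lies over a generic point of the skeleton, and to recover $\eta$ from these counts.

Let $\nu\in\Sk(W)$ be \emph{generic}, which means that its value group $\Gamma\subset\R$ has rank $d$.
Put $\Lambda=\Hom(\Gamma,\Z)$.
Choose $y_1,\dots,y_d\in F$ whose values form a basis of $\Gamma$, and let $y^\gamma$ be the monomial of value $\gamma$.
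Then $\nu(\omega/\dlog y)=0$.
The fields $F$ and $\C(y)$ have the same value group and the same residue field $\C$.
Since the residue characteristic is zero, they have the same completion.

For a ring $S$, let $S\{t\}$ be the ring of series $\sum_{\gamma\in\Gamma\otimes\Q}s_\gamma t^\gamma$ with coefficients in $S$ and with finitely many exponents below any bound.
Let $\val$ denote the least exponent.
We put
\[K=\C\{t\},\qquad D=\C[\![z]\!]\{t\},\qquad L=\C(\!(z)\!)\{t\}.\]
The field $K$ is algebraically closed, and it contains $F$ via $y^\gamma\mapsto t^\gamma$.
By Weierstrass preparation, every nonzero element of $D$ is a unit times a polynomial over $K$.
So $D$ is a principal ideal domain, whose maximal ideals are the points of the open unit disc $\{p\in K:\val p>0\}$.

Let $\fM\subset L$ be the set of series with $\val\ge0$ whose $t^0$-coefficient lies in $z\C[\![z]\!]$, and let $\fm=\fM\cap D$.
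The exponential gives bijections $\fM\to1+\fM$ and $\fm\to1+\fm$.
Every nonzero element of $\Frac D\subset L$ lies in $\C^\times t^\gamma z^e(1+\fM)$ for a unique pair $(\gamma,e)$.
The integer $e$ is its number of zeros minus poles in the open unit disc.

\begin{defin}
A \emph{disc} in $W$ is a $\C$-embedding $\phi\colon F\to\Frac D$ with $\val\circ\,\phi=\nu$, such that $\ord_p\circ\,\phi$ has a center on $W$ for every nonzero point $p$ of the open unit disc.
Its \emph{type} is $\ord_0\circ\,\phi$.
Its \emph{winding} $m\in\Lambda$ and its \emph{phase} $\chi\in\Hom(\Gamma,\C^\times)$ are defined by
\[\phi(y^\gamma)\in\chi(\gamma)\,t^\gamma z^{\pair{\gamma,m}}(1+\fM).\]
\end{defin}

By continuity, a disc is determined by the $\phi(y^\gamma)$.
For $u\in\Lambda\otimes\fm$, define an endomorphism of $L$ by
\[\sigma_u\Big(\sum s_\gamma t^\gamma\Big)=\sum s_\gamma\,e^{\pair{\gamma,u}}\,t^\gamma.\]
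If $\ell\in\fM$ has all its positive exponents at least $\epsilon>0$, then
\begin{equation}\label{eq:contraction}
\val(\sigma_u\ell-\sigma_{u'}\ell)\ge\val(u-u')+\epsilon.
\end{equation}
We have $\sigma_u\sigma_{u'}=\sigma_{u+\sigma_uu'}$.
By \eqref{eq:contraction}, the equation $u'=-\sigma_{u'}u$ has a solution.
So the $\sigma_u$ form a group, which we call the \emph{gauge group}.
It acts on $D$ and fixes $z$, but it moves the coefficient field $K$.
It permutes the nonzero points of the open unit disc.
Hence it acts on the set of discs, preserving type, winding and phase.

\begin{defin}
Let $\cN_\nu(q,m)$ be the number of gauge classes of discs with type $q$, winding $m$ and a given phase.
\end{defin}

This number does not depend on the phase, as we see from the automorphisms $t^\gamma\mapsto\chi(\gamma)t^\gamma$ for $\chi\in\Hom(\Gamma\otimes\Q,\C^\times)$.

\begin{lem}\label{lem:max_principle}
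\begin{enumerate}[(i)]
\item Let $\phi$ be a disc of type $q$ and winding $m$, and let $g\in\cO(W)$ be nonzero.
Then $\pair{\nu(g),m}\ge q(g)$, with equality if and only if $\phi(g)$ has no zero in the punctured disc.
\item Let $g_1,\dots,g_s\in F^\times$ be functions whose values generate $\Gamma$.
Given a winding and a phase, there is at most one gauge class of discs for which no $\phi(g_l)$ has a zero or a pole in the punctured disc.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), the integer $\pair{\nu(g),m}$ is the total order of $\phi(g)$ in the open unit disc.
For (ii), we may take the $y_j$ to be monomials in the $g_l$.
Then $\phi(y^\gamma)=\chi(\gamma)t^\gamma z^{\pair{\gamma,m}}e^{\pair{\gamma,u}}$ with $u\in\Lambda\otimes\fm$.
So $\sigma_u^{-1}\phi$ is determined by $m$ and $\chi$.
\end{proof}

\begin{thm}[Gluing formula]\label{thm:gluing}
For all $\Z$-valued valuations $q_1,\dots,q_k$ of $F$, we have an equality of cardinalities
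\[\eta(q_1,\dots,q_k)=\sum_{m_1+\dots+m_k=0}\ \prod_{i=1}^k\cN_\nu(q_i,m_i).\]
\end{thm}
\begin{proof}
Let $D_i$, $L_i$, $\fm_i$, $\fM_i$ be defined with the coordinate $z-z_i$.
Let
\[R=\cO(\bbP^1_\C\setminus\{z_1,\dots,z_k\})\{t\},\]
which embeds in every $L_i$.
Let $\fn\subset R$ be the set of series with $\val>0$ that vanish at $\infty$.

We first cut a curve $\phi$ into discs.
Apply Lemma \ref{lem:jacobian}(iv) to the derivations $t^\gamma\mapsto\pair{\gamma,e_j}t^\gamma$, where $(e_j)$ is the basis of $\Lambda$ dual to the $\nu(y_j)$.
Then $J=\omega/\dlog y$ has valuation zero.
Neither the $\delta_j$ nor $\partial_z$ decrease the Gauss valuation on $K(z)$.
Choosing $g$ as in \eqref{eq:log_pole} for the restriction of the Gauss valuation to $F$, we see from \eqref{eq:bracket} and \eqref{eq:cramer} that $\alpha_j$ has non-negative Gauss valuation.
So $\val\mu_{ij}\ge0$.

Let $g\in F^\times$, and let $p$ be a zero or a pole of $\phi(g)$ other than a puncture.
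Taking the residue at $p$ in $\partial_z\log\phi(g)=\sum\alpha_j\delta_j\log\phi(g)$, we obtain
\[1+\sum_j\alpha_j(p)\,\delta_j(p)=0.\]
Suppose that $\val(p-z_i)\le0$ for all $i$.
If $\val p\ge0$, then $\val\alpha_j(p)\ge0$ and $\val\delta_j(p)>0$.
If $\val p<0$, then $\val\alpha_j(p)\ge-2\val p$ and $\val\delta_j(p)\ge\val p$.
Both cases contradict the equation.
Therefore $\phi(g)=g\prod_p(z-p)^{n_p}$, where $\sum n_p=0$ and every $p$ lies in the open unit disc around some puncture.
It follows that the expansions of $\phi$ in the $L_i$ are discs, whose windings $m_i$ sum to zero.
Moreover,
\begin{equation}\label{eq:global_form}
\phi(y^\gamma)=t^\gamma\rho^\gamma e^{\pair{\gamma,\beta}},\qquad\text{where }\rho^\gamma=\prod_i(z-z_i)^{\pair{\gamma,m_i}}\text{ and }\beta\in\Lambda\otimes\fn.
\end{equation}
In particular the phases are determined by the $m_i$.

Conversely, fix $m_i$ with sum zero, and discs $\phi_i$ with types $q_i$, windings $m_i$ and these phases.
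We show that exactly one curve has its expansions in the gauge classes of the $\phi_i$.
Write $\phi_i(y^\gamma)=t^\gamma\rho^\gamma e^{\pair{\gamma,\ell_i}}$ with $\ell_i\in\Lambda\otimes\fM_i$.
The discs $\sigma_{u_i}\phi_i$ are given by one expression \eqref{eq:global_form} if and only if
\begin{equation}\label{eq:gluing_equation}
u_i+\sigma_{u_i}\ell_i=\beta\quad\text{for all }i.
\end{equation}
By partial fractions, $\bigoplus_i\fM_i=\big(\bigoplus_i\fm_i\big)\oplus\fn$.
Let $\pi$ be the projection to the first summand.
Then \eqref{eq:gluing_equation} holds for some $\beta$ if and only if $(u_i)_i=-\pi\big((\sigma_{u_i}\ell_i)_i\big)$.
By \eqref{eq:contraction}, this fixed point equation has exactly one solution.

For this solution, \eqref{eq:global_form} extends by continuity to an embedding $\phi\colon F\to R$ with $\phi(g)(\infty)=g$, whose expansion at $z_i$ is $\sigma_{u_i}\phi_i$.
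Given $g\in F^\times$, choose a nonzero $P\in K[z]$ such that $P\phi(g)\in D_i$ for all $i$.
Every $t$-coefficient of $P\phi(g)$ is then a polynomial in $z$ of degree at most $\deg P$.
So $\phi(g)\in K(z)$.
The leading $t$-coefficient of $\phi(g)$ is a constant multiple of $\rho^{\nu(g)}$, so $\phi(g)$ has no zeros or poles outside the $k$ open unit discs.
Thus the types there are zero, and $\phi$ is the required curve.
\end{proof}

In particular, $\eta$ does not depend on the positions of the punctures.

\section{The first mirror}\label{sec:first_mirror}

In this section we construct the mirror of a smooth log Calabi-Yau variety $X$ with a torus chart.
We do not assume that $X$ is affine.

\begin{defin}
A \emph{chart} of $X$ is a lattice $M\subset\C(X)^\times$ of rank $d$, with elements written $x^m$, satisfying the following conditions.
It generates $\C(X)$, we have $\omega=\pm\dlog x$, and every prime divisor of $T=\Spec\C[M]$ is, as a valuation, a prime divisor of $X$.
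\end{defin}

Fix a chart.
Then $\cO(X)\subset\C[M]$, and $\Sk(X,\Z)$ is the dual lattice $N$, acting by $n(h)=\min_{m\in\Newt(h)}\pair{n,m}$.
Let $E_1,\dots,E_r$ be the remaining prime divisors of $X$, and let $v_i\in N$ be the restriction of $\ord_{E_i}$ to $M$.

\begin{ass}\label{ass:X}
The vectors $v_i$ are linearly independent, and there exists $h_0\in\cO(X)$ such that $n(h_0)<0$ for all nonzero $n\in\Sk(X,\Z)$.
\end{ass}

The condition on $h_0$ says that $0$ lies in the interior of $\Newt(h_0)$.
We write $n\le n'$ if $n'-n\in\sum\N v_i$.
A point $a\in N_\R$ is \emph{generic} if it is injective on $M$.
It then defines a generic point $\nu_a$ of the skeleton, with $\Gamma=M$ and $\Lambda=N$.
We put
\[\vartheta_{n,a}=\sum_{n'\in N}\cN_{\nu_a}(n,n')\,\zeta^{n'}.\]
We denote constant terms by $\ct$.

\begin{lem}\label{lem:local_theta}
The coefficients of $\vartheta_{n,a}$ are finite, and $\vartheta_{n,a}$ is $\zeta^n$ plus terms with exponents $n'>n$.
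We have $\vartheta_{0,a}=1$ and $\eta(n_1,\dots,n_k)=\ct(\vartheta_{n_1,a}\cdots\vartheta_{n_k,a})$.
If $h\in\cO(X)$ is nonzero, every exponent $n'$ of $\vartheta_{n,a}$ satisfies $\pair{n',\nu_a(h)}\ge n(h)$.
\end{lem}
\begin{proof}
We have $\ddiv(x^m)=\sum\pair{v_i,m}E_i$.
So a disc of type $n$ has winding $n+\sum k_iv_i$, where $k_i\ge0$ is the intersection number of the punctured disc with $E_i$.
By Lemma \ref{lem:max_principle}(ii), there is at most one class with winding $n$.
There is one, namely $x^m\mapsto t^mz^{\pair{n,m}}$.
Indeed, the monomials in $n^\perp$ remain algebraically independent at each point of the punctured disc, so its image in $T$ has codimension at most one.

For a curve with types $n_1,\dots,n_k$, the relation $\sum n_l+\sum k_iv_i=0$ determines the intersection numbers $k_i$, and hence bounds the degree.
So $\eta$ is finite by Remark \ref{rem:consequences}(i).
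The gluing formula gives $\cN_{\nu_a}(n,n')\le\eta(n,-n')<\infty$, and the formula for $\eta$.
By Remark \ref{rem:consequences}(ii), $\eta(0,-n')=0$ for $n'\ne0$, so $\vartheta_{0,a}=1$.
The last statement is Lemma \ref{lem:max_principle}(i).
\end{proof}

\begin{prop}\label{prop:first_algebra}
The mirror algebra $A$ of $X$ for the weight $1$ exists.
Its basis $(\vartheta_n)_{n\in N}$ satisfies
\[\vartheta_{n_1}\vartheta_{n_2}=\vartheta_{n_1+n_2}+\sum_{n>n_1+n_2}\alpha_n\vartheta_n,\]
where $\alpha_n=0$ unless $n(h)\ge n_1(h)+n_2(h)$ for all nonzero $h\in\cO(X)$.
For generic $a$, the map $\vartheta_n\mapsto\vartheta_{n,a}$ is a ring homomorphism.
\end{prop}
\begin{proof}
By triangularity, there is a unique expansion $\vartheta_{n_1,a}\vartheta_{n_2,a}=\sum\alpha_n\vartheta_{n,a}$ over $n\ge n_1+n_2$, possibly infinite, with $\alpha_{n_1+n_2}=1$.
Multiplying by $\vartheta_{-n',a}$ and taking constant terms gives
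\[\eta(n_1,n_2,-n')=\sum_n\alpha_n\,\eta(n,-n').\]
Here $\eta(n,-n')$ vanishes unless $n\le n'$, and $\eta(n,-n)=1$.
So the $\alpha_n$ do not depend on $a$.

Suppose that $\alpha_n\neq0$ and $n(h)<n_1(h)+n_2(h)$, and take $n$ minimal with this property.
Choose $a$ such that $\pair{n,\nu_a(h)}=n(h)$.
By Lemma \ref{lem:local_theta}, the monomial $\zeta^n$ occurs neither in the product nor in $\alpha_{n'}\vartheta_{n',a}$ for $n'<n$.
This is a contradiction.
Taking $h=h_0$ shows that the expansion is finite.

So the $\vartheta_{n,a}$ span a ring, independent of $a$.
The coefficient of $\vartheta_0$ is the constant term, because $\eta(n)=0$ for $n\ne0$.
The pairing is non-degenerate since $\eta(n,-n')$ is unitriangular.
\end{proof}

Let $\mX=\Spec A$ and
\[\cC=\{b\in M_\R:\pair{v_i,b}>0\text{ for all }i\}.\]
For $b\in\cC$, put $\nu_b(\sum\alpha_n\vartheta_n)=\min_{\alpha_n\ne0}\pair{n,b}$.
By Proposition \ref{prop:first_algebra}, the associated graded ring is $\C[N]$.
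So $A$ is a domain and $\nu_b$ is a valuation.
Let $A_e$ be the finite-dimensional space spanned by the $\vartheta_n$ with $n(h_0)\ge-e$, and put $\widehat A=\bigoplus_{e\ge0}A_ew^e$.
This is a graded ring with $A_0=\C$, and $\widehat A[1/w]=A[w^{\pm1}]$.

\begin{prop}\label{prop:mirror_is_CY}
The scheme $\mX$ is an affine log Calabi-Yau variety of dimension $d$, with a volume form $\check\omega$, and $\nu_b\in\Sk(\mX)$ for all $b\in\cC$.
The ring $\widehat A$ is finitely generated, $\Spec\widehat A$ has canonical singularities, and the divisor of $\check\omega\wedge\dlog w$ on it is $-\ddiv(w)$.
\end{prop}
\begin{proof}
For $b\in\cC\cap M$, let $\mathcal A\subset\widehat A[\tau^{\pm1}]$ be the free $\C[\tau]$-module with basis $\tau^{-\pair{n,b}}\vartheta_nw^e$, where $e+n(h_0)\ge0$.
It is a subring, graded by the powers of $w$ and of $\tau$.
Its fiber at $\tau=0$ is the affine toric variety of the cone over $\Newt(h_0)\times\{1\}$.
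This fiber is Gorenstein with rational singularities, and $\ddiv(w)$ is its toric boundary.
Lifts of its generators generate $\mathcal A$ over $\C[\tau]$, by descending induction on $\pair{n,b}$ in each $A_e$.

Near $\tau=0$, the total space is Gorenstein and has rational singularities \cite{El}, hence canonical singularities.
By inversion of adjunction \cite{Ka}, it is log canonical there with the boundary $\ddiv(\tau w)$.
Every non-empty closed subset invariant under both gradings meets $\tau=0$.
So these properties hold everywhere.
For the same reason, a bihomogeneous lift of $w\,\dlog\zeta\wedge\dlog w$ generates the relative dualizing sheaf.
It has degree $0$ in $\tau$ and degree $1$ in $w$, so it equals $w\,\check\omega\wedge\dlog w$ for a form $\check\omega$ on $\mX$.
Since the units of $\widehat A$ are constants, $\check\omega$ is independent of $b$ up to a scalar.

Any divisorial valuation of $\C(\mX)$ has a Gauss extension with a center on $\Spec\widehat A$, obtained by giving $w$ a large value.
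As $(\Spec\widehat A,\ddiv w)$ is log canonical, $\check\omega$ has at most simple poles.
Thus $\mX$ is log Calabi-Yau.

Let $y_j=\vartheta_{e_j}$ for a basis $(e_j)$ of $N$.
Then $\nu_b$ is monomial in $y$.
The function $\tau^{-\pair{e_j,b}}y_j$ restricts to $\zeta^{e_j}$ on $\tau=0$, so $\nu_b(\check\omega/\dlog y)=0$.
By homogeneity and continuity, this holds for all $b\in\cC$.
\end{proof}

The algebra $A$, its basis, the ring $\widehat A$ and the form $\check\omega$ up to a scalar do not depend on the chart, as long as Assumption \ref{ass:X} holds.
This follows from the uniqueness of the mirror algebra.

\section{Holomorphic discs in the mirror}\label{sec:discs_mirror}

We keep Assumption \ref{ass:X} and apply Section \ref{sec:discs} to $\mX$.
Fix $b\in\cC$ which is injective on $N$, and put $\nu=\nu_b$.
Now $\Gamma=N$ and $\Lambda=M$.
We define
\[\theta_q=\sum_{m\in M}\cN_\nu(q,m)\,x^m.\]
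The aim of this section is to determine the Newton polytope of $\theta_q$ and its coefficients at the vertices.

The first supply of discs in $\mX$ comes from the discs in $X$.
For nonzero $h\in\cO(X)$ and nonzero $g=\sum\alpha_n\vartheta_n\in A$, put
\[h\trop(g)=\min_{\alpha_n\neq0}n(h).\]

\begin{lem}\label{lem:straight_disc}
Let $a\in N_\R$ be generic and let $m=\nu_a(h)$, a vertex of $\Newt(h)$.
The formula
\[\phi(\vartheta_n)=\sum_{n'}\cN_{\nu_a}(n,n')\,z^{\pair{n',m}}\,t^{n'}\]
defines a disc in $\mX$ with winding $m$.
Its type $q_{a,h}$ satisfies $q_{a,h}(g)\ge h\trop(g)$.
For a given $g$, equality holds for some $a$, and it holds for all $a$ if $h$ is a monomial.
Every disc of type $q_{a,h}$ has its winding in $\Newt(h)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:local_theta}, the series lies in $z^{n(h)}D$ and has leading term $z^{\pair{n,m}}t^n$.
By Proposition \ref{prop:first_algebra}, $\phi$ is a ring homomorphism.
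So it is a disc with winding $m$, and the inequality holds.

Among the $n$ which occur in $g$ with $n(h)=h\trop(g)$, choose a minimal one, $n_0$.
Take any $a$ with $\pair{n_0,m}=n_0(h)$.
If $n<n_0$ occurs in $g$, then $n(h)>n_0(h)$, so $\zeta^{n_0}$ does not occur in $\vartheta_{n,a}$.
Hence $\phi(g)$ contains the term $\alpha_{n_0}z^{n_0(h)}t^{n_0}$, which gives equality.
Finally, by Lemma \ref{lem:max_principle}(i), any winding $m'$ of type $q_{a,h}$ satisfies $\pair{n,m'}\ge n(h)$ for all $n$.
\end{proof}

\begin{lem}\label{lem:theta_polynomial}
Every disc in $\mX$ has its type in $\Sk(\mX,\Z)$.
Each $\theta_q$ is a Laurent polynomial with coefficients in $\N$, and $\eta(q_1,\dots,q_k)=\ct(\theta_{q_1}\cdots\theta_{q_k})$.
\end{lem}
\begin{proof}
Since $\mX$ is affine, the types of a curve bound its degree, so $\eta$ is finite.
Consider a disc of type $q$ and winding $m$.
A positive multiple of $-m$ is a sum of vertices of $\Newt(h_0)$, and these are windings of discs by Lemma \ref{lem:straight_disc}.
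By the gluing formula, there exists a curve having $q$ among its types, and a positive power of $\cN_\nu(q,m)$ is bounded by a value of $\eta$.
So $q\in\Sk(\mX,\Z)$ by Lemma \ref{lem:jacobian}(ii), and the coefficients are finite.
The support is bounded because $\pair{n,m}\ge q(\vartheta_n)$ for all $n\in N$.
\end{proof}

We will use the following standard fact.

\begin{lem}\label{lem:lc}
Let $(Z,B+\ddiv(g_1\cdots g_e))$ be a log canonical pair, where $B\ge0$ and the $g_l$ are regular functions vanishing at a scheme-theoretic point $\xi$.
Then $e\le\dim\cO_\xi$.
If equality holds, then $\cO_\xi$ is regular with parameters $g_1,\dots,g_e$, and $B=0$ near $\xi$.
\end{lem}
\begin{proof}
We use induction on $e$ and adjunction \cite[Chapter 4]{Ko}.
The inductive hypothesis applies to the normalization of $S=\{g_1=0\}$ at the points over $\xi$, which gives the inequality.
In the case of equality, the normalization is regular and the different vanishes at these points.
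By inversion of adjunction, $(Z,B+S)$ is plt at $\xi$.
So $S$ is normal, and $B=0$ near $\xi$.
Since $S$ is a regular Cartier divisor, the lemma follows.
\end{proof}

\begin{prop}\label{prop:vertices}
Let $Q\subset\Sk(\mX,\Z)$ be finite and non-empty.
Then $\sum_{q\in Q}\theta_q$ is nonzero, its Newton polytope is
\[P_Q=\Big\{m\in M_\R:\pair{\nu(g),m}\ge\min_{q\in Q}q(g)\text{ for all nonzero }g\in A\Big\},\]
and its coefficient at every vertex is $1$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:max_principle}(i), the support lies in $P_Q$.
We will construct a polytope $P\supset P_Q$ such that each vertex of $P$ is the winding of exactly one class of discs with type in $Q$.

\emph{Step 1: a degeneration.}
Choose a basis $b_1,\dots,b_d\in\cC$ of $M$ whose cone contains $b$ in its interior.
Introduce variables $z,\tau_1,\dots,\tau_d$, and write $\tau^n=\prod\tau_i^{\pair{n,b_i}}$.
We take Gauss extensions of valuations to $\C(\mX)(w,z,\tau)$ as follows.
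For $q\in Q$ we give $z$ the value $1$, and for $\nu_{b_i}$ we give $\tau_i$ the value $1$.
All other variables get the value $0$.
These extensions are divisorial, and the form
\[\Omega=\check\omega\wedge\dlog w\wedge\dlog z\wedge\dlog\tau\]
has a simple pole along each of them.
Let $\cR\subset\widehat A[z^{\pm1},\tau^{\pm1}]$ be the subring on which all of them are non-negative.

We claim that $\cR$ is finitely generated.
For $k\gg0$ it contains the ring $\cR_0$ generated by $z$, the $\tau_i$ and the spaces $A_ew'^e$, where $w'=w(z\tau_1\cdots\tau_d)^k$.
The variety $\Spec\cR_0\simeq\Spec\widehat A\times\mathbb A^{d+1}$ has canonical singularities.
The boundary $\Delta=\ddiv(w'z\tau_1\cdots\tau_d)=-\ddiv\Omega$ is log canonical, and our valuations have log discrepancy zero for it.
By \cite[Corollary 1.4.3]{BCHM}, there is a $\Q$-factorial projective birational model $Y\to\Spec\cR_0$ which extracts exactly those of our valuations that are exceptional.
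For small $\epsilon>0$, the crepant pullback $\Delta_Y$ of $(1-\epsilon)\Delta$ is effective and klt, with $K_Y+\Delta_Y\sim_\Q0$.
Let $H$ be the sum of the components of $\{z\tau_1\cdots\tau_d=0\}$ on $Y$ other than our valuations.
By \cite[Theorem 1.2]{BCHM} applied to $\Delta_Y+\epsilon'H$, the section ring of a multiple of $H$ is finitely generated.
Hence so is $\cR=\cO(Y\setminus H)$.

The ring $\cR$ is normal, and its prime divisors are among those of $Y\setminus H$.
So the divisor of $\Omega$ on $\Spec\cR$ is $-\ddiv(wz\tau_1\cdots\tau_d)$.
Since $\Omega$ has at most simple poles on all models, $\Spec\cR$ is log canonical with the boundary $\ddiv(wz\tau_1\cdots\tau_d)$.
Lemma \ref{lem:lc} now shows the following.
No component of $\{\tau=0\}$ lies in $\{z=0\}$, and no component of $\{\tau=z=0\}$ lies in $\{w=0\}$.
At a generic point of $\{\tau=z=0\}$, the local ring is regular with parameters $z,\tau_1,\dots,\tau_d$.
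This locus is non-empty, because the part of $\cR$ of degree zero in $w$ is $\C[z,\tau]$.

\emph{Step 2: the polytope.}
Write $\cR[1/w]=\cS[w^{\pm1}]$, with $\cS$ of degree zero in $w$.
The ring $\cS$ is spanned by the elements $gz^j\tau^{-n}$ with $g\in A$ such that
\[q(g)+j\ge0\ \text{ for }q\in Q,\qquad \nu_{b_i}(g)\ge\pair{n,b_i}\ \text{ for all }i.\]
Send such an element to $\alpha\zeta^nz^j$, where $\alpha$ is the coefficient of $\vartheta_n$ in $g$.
If $\alpha\neq0$, then $\nu(g)=n$.
This map identifies $\cS[1/z]/(\tau)$ with $\C[N][z^{\pm1}]$.
By Step 1, the image $\overline\cS$ of $\cS$ is the ring of the reduced scheme $\{\tau=0\}$.
It is generated by finitely many monomials, and $z$ is a non-unit in it.
The cone spanned by the exponents $(n,j)$ of its monomials contains $(0,1)$, does not contain $(0,-1)$, and projects onto $N_\R$.
So this cone equals
\[\{(n,j):\pair{n,m}+j\ge0\text{ for all }m\in P\}\]
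for a non-empty rational polytope $P$.
Clearly $P\supset P_Q$.

Let $m$ be a vertex of $P$.
The corresponding facet of the cone gives a generic point $\xi$ of $\{\tau=z=0\}$.
By Step 1, $\overline\cS$ is regular at $\xi$ with uniformizer $z$.
Hence $m\in M$, and the monomials of $\overline\cS$ on this facet generate the whole lattice $\{(n,-\pair{n,m}):n\in N\}$.
So we can find $g_1,\dots,g_s\in A$, whose values $n_l=\nu(g_l)$ generate $N$, such that the elements $g_lz^{-\pair{n_l,m}}\tau^{-n_l}$ lie in $\cS$ and are units at $\xi$.
In particular $q(g_l)\ge\pair{n_l,m}$ for all $q\in Q$.
By Lemma \ref{lem:max_principle}, there is at most one class of discs with type in $Q$, winding $m$ and a given phase.

\emph{Step 3: the disc.}
Choose a homomorphism $n\mapsto y^n$ from $N$ to the group generated by the $g_l$, with $\nu(y^n)=n$.
The elements $Y^n=y^nz^{-\pair{n,m}}\tau^{-n}$ are units at $\xi$, and they generate the residue field.
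So the completed local ring of $\cS$ at $\xi$ is $\C(Y)[\![z,\tau]\!]$.
An element $g\in A$ expands in this ring after inverting $z$ and the $\tau_i$.
It is invariant under the torus which rescales $z$ and the $\tau_i$.
Therefore its expansion has the form $g=\sum\alpha_ny^n$ with $\alpha_n\in\C$, where $\pair{n,m}$ and the $\pair{n,b_i}$ are bounded below.
We obtain a ring homomorphism
\[\phi\colon A\to D[1/z],\qquad \phi(g)=\sum\alpha_nz^{\pair{n,m}}t^n.\]
The element $\vartheta_n\tau^{-n}$ lies in $\cS[1/z]$ and is nonzero modulo $\tau$.
So the leading term of $\phi(\vartheta_n)$ is a nonzero multiple of $z^{\pair{n,m}}t^n$, and $\phi$ is a disc with winding $m$.
Its type is the order along the component of $\{z=0\}$ through $\xi$.
This component is one of the Gauss extensions of the elements of $Q$, so the type lies in $Q$.
\end{proof}

In particular the $\theta_q$ are linearly independent.
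Indeed, for any finite set $Q$, a vertex of $P_Q$ occurs in exactly one $\theta_q$ with $q\in Q$.

\section{The double mirror}\label{sec:double_mirror}

In this section we show that the $\theta_q$ form a basis of $\cO(X)$ when the centers of the blowups are defined by empty polynomials.
We then deduce Theorem \ref{thm:main}.

Let $M$ and $M'$ be two charts of $X$ satisfying Assumption \ref{ass:X}.
They give Laurent polynomials $\theta_q\in\C[M]$ and $\theta'_q\in\C[M']$, which we regard as elements of $\C(X)$.

\begin{lem}\label{lem:change_of_chart}
The constant term pairing is non-degenerate on the algebra generated by the $\theta_q$.
The map $\theta'_q\mapsto\theta_q$ extends to an isomorphism between the algebras generated by the $\theta'_q$ and by the $\theta_q$.
\end{lem}
\begin{proof}
We use a theorem of Duistermaat and van der Kallen \cite{DK}: if all positive powers of a complex Laurent polynomial have constant term zero, then its Newton polytope does not contain $0$.
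By Lemma \ref{lem:straight_disc}, some sum $\Theta$ of the $\theta_q$ has $0$ in the interior of its Newton polytope.
For $h\ne0$ and $k\gg0$, we have $0\in\Newt(h\Theta^k)$, so some power of $h\Theta^k$ has a nonzero constant term.
This proves the first statement.
It follows that a polynomial in the $\theta_q$ vanishes if and only if its products with all monomials in the $\theta_q$ have constant term zero.
By Lemma \ref{lem:theta_polynomial}, this condition depends only on $\eta$.
\end{proof}

\begin{lem}\label{lem:monomials}
Let $h\in\cO(X)$ be a monomial of the chart $M'$.
Then $h\trop$ is a valuation $q\in\Sk(\mX,\Z)$, and $\theta'_q=h$.
In the chart $M$, the polynomial $\theta_q$ has the same Newton polytope as $h$, and its coefficients at the vertices are $1$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:straight_disc} in the chart $M'$, $h\trop$ is the type $q$ of a disc.
In either chart we have $q(g)\le n(h)$ when $\nu(g)=n$, with equality for $g=\vartheta_n$.
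So $P_{\{q\}}=\Newt(h)$, and we apply Proposition \ref{prop:vertices}.
\end{proof}

For primitive $v\in N$ and irreducible $f\in\C[v^\perp]$, the functions $x^mf^{-\pair{v,m}}$ form a lattice $M_{v,f}$.
Its torus agrees with $T$ away from $f=0$, and the divisor $\{f=0\}$ on it is $E(v,f)$.
A Laurent polynomial in $\C[M]$ is regular along $E(v,f)$ if and only if its part of $v$-weight $-k$ is divisible by $f^k$ for all $k>0$.

\begin{thm}\label{thm:double_mirror_X}
Let $X$ satisfy Assumption \ref{ass:X}, with $E_i=E(v_i,f_i)$ for irreducible empty polynomials $f_i$.
Then $(\theta_q)_{q\in\Sk(\mX,\Z)}$ is a basis of $\cO(X)$, and $\cO(X)$ is the mirror algebra of $\mX$ for the weight $1$.
Moreover,
\begin{equation}\label{eq:reciprocity}
q\Big(\sum\alpha_n\vartheta_n\Big)=\min_{\alpha_n\ne0}n(\theta_q).
\end{equation}
\end{thm}
\begin{proof}
Fix $i$ and let $M'=M_{v_i,f_i}$.
It is a chart of $X$.
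Its remaining divisors are $\{f_i=0\}\subset T$ and the $E_j$ with $j\ne i$.
Their vectors are $-v_i$ and $v_j-\ord_{E_j}(f_i)v_i$, which are linearly independent.
So $M'$ satisfies Assumption \ref{ass:X}.

Since the $v_j$ are linearly independent, the group $M'$ is generated by functions in $\cO(X)$ of two kinds: monomials $x^m$ with $\pair{v_i,m}=0$, and one function $x^mf_i$ with $\pair{v_i,m}=-1$.
Each such $h$ is an empty polynomial in the chart $M$.
So it is determined by its Newton polytope and by its coefficients at the vertices.
Lemma \ref{lem:monomials} gives $\theta_q=h=\theta'_q$ for $q=h\trop$.
Hence the isomorphism of Lemma \ref{lem:change_of_chart} fixes a set of generators of $\C(X)$, and it is the identity.
So $\theta_q=\theta'_q\in\C[M']$ for all $q$, and $\theta_q$ is regular along $E_i$.
As $i$ is arbitrary, $\theta_q\in\cO(X)$.

Let $h\in\cO(X)$ be nonzero, and let $m=\nu_a(h)$ be a vertex of its Newton polytope.
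By Lemma \ref{lem:straight_disc}, the polynomial $\theta_{q_{a,h}}$ is supported in $\Newt(h)$ and contains $x^m$.
Subtracting a multiple of it from $h$ lowers the number of lattice points in the Newton polytope.
By induction, the $\theta_q$ span $\cO(X)$.
We have already seen that they are independent.

We have $\theta_0=1$ by Lemma \ref{lem:monomials}, and $\ct\theta_q=\eta(q)=0$ for $q\ne0$.
So the trace is the constant term.
By Lemmas \ref{lem:theta_polynomial} and \ref{lem:change_of_chart}, $\cO(X)$ is the mirror algebra.

Finally take $h=\theta_q$ and $q'=q_{a,h}$ for any generic $a$.
The vertex $\nu_a(h)$ of $P_{\{q,q'\}}=\Newt(h)$ occurs in both $\theta_q$ and $\theta_{q'}$.
By Proposition \ref{prop:vertices}, $q'=q$.
Now \eqref{eq:reciprocity} follows from Lemma \ref{lem:straight_disc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the first mirror family.}
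Let
\[\tU=\Spec\bigoplus_{j\in\Z^r}H^0\Big(U,\cO\big(\textstyle\sum j_iE_i\big)\Big)\,\xi^j.\]
It is a $\Gm^r$-torsor over $U$, hence smooth and affine.
It has the chart $M\oplus\Z^r$, with remaining divisors $E((v_i,e_i),f_i)$.
The vectors $(v_i,e_i)$ are linearly independent.
A nonzero point of $\Sk(\tU,\Z)$ has no center on $\tU$, so it is negative on one of a finite set of generators of $\cO(\tU)$.
A general linear combination of these generators can serve as $h_0$.
Thus $\tU$ satisfies Assumption \ref{ass:X}.

A curve in $\tU$ with types $(n_l,j_l)$ is the same as a curve $C$ in $U$ with types $n_l$ and with $(E_i\cdot C)_i=-\sum_lj_l$.
So the counts depend on the $j_l$ only through their sum.
By non-degeneracy and Remark \ref{rem:consequences}(iii), the elements $s^j=\vartheta_{(0,j)}$ form a group of units, and $\vartheta_{(n,j)}=s^j\vartheta_{(n,0)}$.
Hence the mirror algebra of $\tU$ is the mirror algebra of $U$ over $\C[s^{\pm1}]$ with weights $\kappa(E_i)=s_i$.
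In other words, the mirror of $\tU$ is $\cV$.
Proposition \ref{prop:mirror_is_CY} gives the first statement of the theorem.

\emph{Step 2: the coefficients as variables.}
Regard the $c_j$ as variables.
Let $X$ be a smooth variety with the chart $M\oplus\Z^r\oplus\Z^I$ and remaining divisors $E((v_i,e_i,0),\tilde f_i)$.
One obtains it by removing divisors from a smooth model on which these valuations appear.
The ring $\cO(X)$ is defined by divisibility conditions over $\Q$.
Let $\cO(X)_\Q$ be its rational form.
Since the given numbers $c_j$ are algebraically independent, flat base change gives
\begin{equation}\label{eq:base_change}
\cO(\tU)=\cO(X)_\Q\otimes_{\Q[c^{\pm1}]}\C.
\end{equation}
Together with the units $c_j$, this shows that $X$ satisfies Assumption \ref{ass:X}.
By (G), Theorem \ref{thm:double_mirror_X} applies to $X$.

By Proposition \ref{prop:first_algebra}, the mirror algebra $A$ of $X$ is graded by the last component $\Z^I$ of $n$.
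If the types of a curve in $X$ have last component zero, then $c$ is constant on the curve.
So the curve lies in the geometric generic fiber over the torus of the $c_j$.
This fiber and $\tU$ are, in codimension one, base changes of the same variety over $\Q(c)$.
By Remark \ref{rem:consequences}(iv) they have the same counts.
Hence the degree zero part of $A$ is $\cO(\cV)$.
Choose nonzero $\gamma_j\in A$ of degree $e_j$ for $j\in I$.
Then $\C(\mX)=\C(\cV)(\gamma)$.

\emph{Step 3: the weight and the skeleton.}
For a $\Z$-valued valuation $G$ of $\C(\cV)$ and $\lambda\in\Z^I$, let $(G,\lambda)$ be the Gauss extension with $\gamma_j\mapsto\lambda_j$.
Let $\Delta_G$ be the set of $\lambda$ such that $(G,\lambda)$ is non-negative on $A$.
It is finite, because $A$ has nonzero elements in all degrees.
Since $A$ is finitely generated, $\Delta_G=\{0\}$ for $G=0$ and for all but finitely many crepant divisors $G$.
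We define the weight
\[\kappa(G)=\sum_{\lambda\in\Delta_G}c^\lambda.\]

Let $\omega'=\omega_\cV\wedge\dlog\gamma$, where $\omega_\cV$ is the volume form of $\cV$.
A polar divisor of $\omega'$ on $\mX$ is invariant under the grading.
So it has the form $(G,\lambda)$, where $G\in\Sk(\cV,\Z)$ has a center on $\cV$.
This forces $G=0$ and $\lambda=0$, so there is no such divisor.
Thus $\omega'=g\check\omega$ with $g\in A$.
Since $\omega'$ has at most simple poles on all models, $g$ is non-negative on $\Sk(\mX,\Z)$.
By \eqref{eq:reciprocity}, every $\vartheta_n$ occurring in $g$ has $n\ge0$ on $\cO(X)$, so $n=0$.
Hence $\omega'$ is a constant multiple of $\check\omega$.
By \eqref{eq:reciprocity} again, every point of $\Sk(\mX,\Z)$ is a Gauss extension.
Therefore
\[\Sk(\mX,\Z)=\{(q,\lambda):q\in\Sk(\cV,\Z),\ \lambda\in\Z^I\}.\]

\emph{Step 4: lifting curves.}
A curve in $\mX$ consists of a curve $\phi$ in $\cV$ and of rational functions $\phi(\gamma_j)$ with prescribed values at $\infty$.
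These functions are determined by their orders $\lambda_p\in\Z^I$ at the points $p$, which must sum to zero.
The lift is regular at a point $p$ other than a puncture if and only if $\lambda_p\in\Delta_G$, where $G$ is the type of $\phi$ at $p$.
By Lemma \ref{lem:jacobian}(ii) and Step 3, its type at $z_l$ is $(q_l,\lambda_{z_l})$, where $q_l$ is the type of $\phi$.
Consequently,
\begin{equation}\label{eq:descent}
\eta\big((q_1,\lambda_1),\dots,(q_k,\lambda_k)\big)=\text{the coefficient of }c^{-\sum\lambda_l}\text{ in }\eta_\kappa(q_1,\dots,q_k),
\end{equation}
where the left side counts curves in $\mX$ and the right side counts curves in $\cV$.

By Lemma \ref{lem:monomials}, $\theta_{(0,\lambda)}=c^\lambda$.
By \eqref{eq:descent} and non-degeneracy, $\theta_{(q,\lambda)}=c^\lambda\theta_{(q,0)}$.
So the $\theta_{(q,0)}$ form a basis of $\cO(X)_\Q$ over $\Q[c^{\pm1}]$.
By \eqref{eq:descent} again, the constant term of $\theta_{(q_1,0)}\cdots\theta_{(q_k,0)}$ with respect to $x$ and $\xi$ is $\eta_\kappa(q_1,\dots,q_k)$.

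Lemma \ref{lem:max_principle}(i), applied to the units $s_i^{\pm1}$, shows that $\theta_{(q,0)}$ is homogeneous of degree $q(s_i)$ in $\xi_i$.
The part of $\cO(\tU)$ of degree zero in $\xi$ is $\cO(U)$.
So by \eqref{eq:base_change}, the specializations $\theta_q$ of the $\theta_{(q,0)}$ with $q\in\Sk(V,\Z)$ form a basis of $\cO(U)$, with the required constant terms.
In particular the trace is the constant term.
It is non-degenerate by the proof of Lemma \ref{lem:change_of_chart}, since $U$ is affine and so carries a function with $0$ in the interior of its Newton polytope.
This proves (i) and (ii).
Statement (iii) follows from \eqref{eq:reciprocity}, because specializing the $c_j$ cancels no terms.
\end{proof}

\begin{rem}\label{rem:without_G}
Emptiness was used only once, to identify the polynomial $\theta_q$ for $q=(x^mf_i)\trop$.
For arbitrary $f_i$, Lemma \ref{lem:monomials} still gives $\theta_q=x^mf_i''$, where $f_i''$ has the Newton polytope of $f_i$ and coefficients in $\N$.
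To extend Theorem \ref{thm:main} by this method, one would have to find weights that turn all the $f_i''$ into the $f_i$.
\end{rem}

\section{The example of a conic bundle}\label{sec:example}

In this section we compute the first mirror and the numbers of discs in it for
\[X=\{xy=1+x_1+\dots+x_k\}\subset\mathbb A^2\times\Gm^k.\]
We use the chart $x,x_1,\dots,x_k$, with dual basis $e_0,\dots,e_k$ of $N$.
There is one remaining divisor, with $v=e_0$, and Theorem \ref{thm:double_mirror_X} applies.

We have $n(y)=-n_0+\min(0,n_1,\dots,n_k)$.
Put $s=\vartheta_{e_0}$, $w_0=\vartheta_{-e_1-\dots-e_k}$ and $w_j=\vartheta_{e_j}$ for $1\le j\le k$.
Apply Proposition \ref{prop:first_algebra} with $h=y$.
It shows that $s$ is a unit, that the $\vartheta_n$ are the monomials in $s^{\pm1}$ and the $w_j$ which omit some $w_j$, and that $w_0\cdots w_k=1+\alpha s$.
The number $\alpha$ is the trace of $w_0\cdots w_ks^{-1}$.
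On a curve counted by this trace, each $x_j$ has one prescribed zero and one prescribed pole, and $x$ has one prescribed pole.
The zero of $x$ must be the unique zero of $1+x_1+\dots+x_k$.
So $\alpha=1$, and
\[\mX=\{w_0\cdots w_k=1+s,\ s\ne0\}.\]

\begin{prop}\label{prop:multinomial}
Let $l\ge1$, let $q=(y^l)\trop$, and let $l_0+\dots+l_k=l$ with $l_j\in\N$.
The number of discs in $\mX$ with type $q$ and winding $(-l,l_1,\dots,l_k)$ is
\[\frac{l!}{l_0!\,l_1!\cdots l_k!}.\]
\end{prop}
\begin{proof}
The function $y^l$ is a monomial of the mutated chart.
By Lemma \ref{lem:monomials} and the proof of Theorem \ref{thm:double_mirror_X}, we have $\theta_q=y^l=x^{-l}(1+x_1+\dots+x_k)^l$.
\end{proof}

Geometrically, $1+s$ has $l$ zeros on such a disc, and each of them is assigned to one of the factors $w_j$.
For $k=1$ we find the binomial coefficients obtained for cylinders in \cite[Theorem 7.1]{Yu}.

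\begin{rem}
Let $U=\{xy=c_0+c_1x_1+c_2x_2+c_3x_1^{-1}x_2^{-1}\}$ with general coefficients.
The variety $X$ in the proof of Theorem \ref{thm:main} is the product of a torus and the example above with $k=3$.
The mirror of $U$ is the quotient of $\{w_0w_1w_2w_3=1+s\}$ by $\Gm$ acting with weights $(-3,1,1,1)$.
It is an open subset of $\mathbb A^3/\mu_3$ containing the singular point.
Of the four discs which contribute to $y$, the one meeting $w_0=0$ passes through the singular point.
It accounts for the term $c_0$.
So the modulus of the elliptic curve in $U$ is recovered from a divisor which appears only on a resolution of the mirror.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} H.~Arg\"uz and P.~Bousseau. Fock-Goncharov dual cluster varieties and Gross-Siebert mirrors. \emph{J. Reine Angew. Math.} 802 (2023).

\bibitem{AG} H.~Arg\"uz and M.~Gross. The higher-dimensional tropical vertex. \emph{Geom. Topol.} 26 (2022).

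\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan. Existence of minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.} 23 (2010).

\bibitem{BL} H.~Blum and Y.~Liu. Valuative independence for Calabi-Yau varieties. arXiv:2604.27890.

\bibitem{BX} H.~Blum and C.~Xu. Uniqueness of K-polystable degenerations of Fano varieties. \emph{Ann. of Math.} 190 (2019).

\bibitem{Bu} N.~Budur. Loops and mirrors. arXiv:2611.14110.

\bibitem{CMMM} M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller. Valuative independence and cluster theta reciprocity. arXiv:2505.09585.

\bibitem{DK} J.~J.~Duistermaat and W.~van der Kallen. Constant terms in powers of a Laurent polynomial. \emph{Indag. Math.} 9 (1998).

\bibitem{El} R.~Elkik. Singularit\'es rationnelles et d\'eformations. \emph{Invent. Math.} 47 (1978).

\bibitem{Fei} J.~Fei. Theta functions and intrinsic mirrors of Laurent phenomenon algebras. arXiv:2611.32571.

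\bibitem{GHK2} M.~Gross, P.~Hacking and S.~Keel. Birational geometry of cluster algebras. \emph{Algebr. Geom.} 2 (2015).

\bibitem{GHK} M.~Gross, P.~Hacking and S.~Keel. Mirror symmetry for log Calabi-Yau surfaces I. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 122 (2015).

\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich. Canonical bases for cluster algebras. \emph{J. Amer. Math. Soc.} 31 (2018).

\bibitem{Ka} M.~Kawakita. Inversion of adjunction on log canonicity. \emph{Invent. Math.} 167 (2007).

\bibitem{KW} S.~Keel and L.~White. Theta function basis of the Cox ring of positive 2d Looijenga pairs. arXiv:2412.01774.

\bibitem{KWY} S.~Keel, L.~White and T.~Y.~Yu. Log Calabi-Yau mirror symmetry and non-archimedean disks. arXiv:2411.04067v2.

\bibitem{KY} S.~Keel and T.~Y.~Yu. The Frobenius structure theorem for affine log Calabi-Yau varieties containing a torus. \emph{Ann. of Math.} 198 (2023).

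\bibitem{Ko} J.~Koll\'ar. \emph{Singularities of the minimal model program}. Cambridge University Press, 2013.

\bibitem{LZ} J.~Lai and Y.~Zhou. Mirror symmetry for log Calabi-Yau surfaces II. arXiv:2201.12703.

\bibitem{Ma} T.~Mandel. Theta bases and log Gromov-Witten invariants of cluster varieties. \emph{Trans. Amer. Math. Soc.} 374 (2021).

\bibitem{Yu} T.~Y.~Yu. Enumeration of holomorphic cylinders in log Calabi-Yau surfaces. I. \emph{Math. Ann.} 366 (2016).

\end{thebibliography}

\end{document}
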